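\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MZ}{\mathcal{Z}}
\newcommand{\MY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness for Beurling integers]{A uniqueness theorem for Beurling generalized integers}
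\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the rational primes among all Beurling generalized prime systems without assuming a functional equation, periodicity, or integrality. If the generalized integers satisfy
$\sum_{n}\exp(-\pi n^{2}/x^{2})=(\rho x-1)/2+O(\exp(-cx^{2}))$
for some $\rho>0$ and some $c>0$, however small, and if their zeta function has no real zeros besides the trivial ones, then the generalized primes are the rational primes. This is the case of equality in a sharp inequality between $\zeta(0)$ and the size of the clusters of generalized integers. We also prove a version for systems with bounded remainder that involves only two Riesz means of the counting function. The proofs rest on a factorization of the mean distribution of the generalized integers around highly divisible points.
\end{abstract}

\maketitle

\section{Introduction}

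This paper concerns the extent to which the rational integers are singled out, among Beurling generalized integers, by the smallness of the remainder in the density formula. Let $\MP:\ 1<p_{1}\le p_{2}\le\dots$ be a sequence of real numbers tending to infinity, and let $\MN:\ 1=n_{0}<n_{1}\le\dots$ consist of all formal products of its terms \cite{Beurling1937,DiamondZhang}. We write $N(x)$ for the number of generalized integers not exceeding $x$, and $\zeta(s)=\sum_{n\in\MN}n^{-s}$. The rational primes are denoted by $\PP$ and the Riemann zeta function by $\zeta_{\PP}$.

The study of remainders in the formula $N(x)\sim\rho x$ has two ends. At one end, one asks how large the remainder can be when the primes are regular. This is a part of Malliavin's problem \cite{Malliavin}, and it was settled by Broucke, Debruyne, and Vindas \cite{BDV}. At the other end, one asks how small it can be when $\MP\neq\PP$. Beurling conjectured that $N(x)=x+o(\log x)$ forces $\MP=\PP$; see \cite[p.~103]{Erdos}. Olofsson \cite{Olofsson} showed that any positive multiple of $\log x$ is attainable, and Pavlenkov \cite{Pavlenkov} has recently disproved the conjecture with a system for which $N(x)=x+O(\log^{\beta}x)$, where $\beta<1$. The underlying question thus remains.

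\begin{problem}\label{problem}
How regular must $N$ be in order to force $\MP=\PP$? In particular, which systems satisfy $N(x)=\rho x+O(1)$?
\end{problem}

The difficulty is to produce an additive structure out of a multiplicative one. The classical uniqueness theorems avoid it by building such a structure into their hypotheses. Hamburger's theorem \cite{Hamburger} assumes a functional equation and rational integer frequencies. Lagarias \cite{Lagarias} classified the systems whose gaps $n_{i+1}-n_{i}$ lie between two positive constants, under the assumption $\MN\subset\N$. Hilberdink \cite{Hilberdink} treated the case in which $N(x)-\rho x$ is periodic.

The closest predecessor of our work is a theorem of Beurling \cite{Beurling1951} in which primes play no role. He considered series $\sum\lambda_{i}^{-s}$ that differ from $1/(s-1)$ by an entire function, vanish at $-2,-4,\dots$, and grow at most like $r^{-|s|}\Gamma(|s|)$. For $\pi<r\le2\pi$ the only such series are $\zeta_{\PP}(s)$ and $(2^{s}-1)\zeta_{\PP}(s)$, but there are infinitely many for smaller $r$. We shall show that unique factorization, together with information about $\zeta$ on the real axis, restores uniqueness for every $r>0$.

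We say that a zeta function which is meromorphic in $\C$ has \emph{no exceptional real zeros} if its real zeros, if any, are simple and lie at negative even integers.

\begin{theorem}\label{th: Gauss}
Suppose that there are constants $\rho>0$ and $c>0$ such that
\begin{equation}\label{eq: Gauss}
\sum_{n\in\MN}\e^{-\pi n^{2}/x^{2}}=\frac{\rho x-1}{2}+O\bigl(\e^{-cx^{2}}\bigr)\qquad(x\to\infty).
\end{equation}
If $\zeta$ has no exceptional real zeros,\footnote{Each of \eqref{eq: Gauss} and \eqref{eq: Laurent} implies that $\zeta(s)-\rho/(s-1)$ is entire; see Subsection \ref{subsec: analytic}.} then $\MP=\PP$.
\end{theorem}

The rational integers satisfy \eqref{eq: Gauss} with $\rho=1$ and any $c<\pi$. The estimate is what is left of the functional equation when one forgets the dual series altogether and remembers only that its frequencies stay away from zero.

Theorem \ref{th: Gauss} is the case of equality in an extremal property of the rational integers. To state it, we introduce the \emph{cluster number} and the \emph{asymptotic minimal gap} of $\MN$,
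\[
k=\lim_{\eps\to0^{+}}\limsup_{x\to\infty}\#\bigl(\MN\cap[x,x+\eps]\bigr)\ge1,\qquad \gamma=\liminf_{i\to\infty}(n_{i+1}-n_{i}).
\]

\begin{theorem}\label{th: extremal}
Suppose that $\sum_{n\in\MN}\e^{-nz}$ converges for $\Re z>0$ and that
\begin{equation}\label{eq: Laurent}
\sum_{n\in\MN}\e^{-nz}=\frac{\rho}{z}+G(z),
\end{equation}
where $\rho>0$ and $G$ extends holomorphically to a neighborhood of $0$. If $\zeta$ has no exceptional real zeros, then
\[
\zeta(0)\le-\frac{k}{2}\qquad\mbox{and}\qquad\gamma\le1.
\]
Moreover, if $\zeta(0)=-1/2$ or if $\gamma=1$, then $\MP=\PP$.
\end{theorem}

The first inequality is sharp for every $k$. Indeed, replacing the prime $2$ by $2^{1/k}$ gives $\MN=\bigcup_{0\le i<k}2^{i/k}\N$, which has $\zeta(0)=-k/2$ and, by Dirichlet's approximation theorem, cluster number $k$. Some assumption on the real zeros is needed for the inequalities, since the odd integers have $\zeta(0)=0$ and $\gamma=2$.

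Our method also applies under hypotheses of finite order. Set
\begin{equation}\label{eq: Delta}
\Delta(x)=\int_{0}^{x}\Bigl(N(t)-\rho t+\frac12\Bigr)\dif t.
\end{equation}
For the rational integers, $\Delta(x)=\{x\}(1-\{x\})/2$.

\begin{theorem}\label{th: finite}
Suppose that there are constants $\rho>0$ and $b$ such that
\begin{equation}\label{eq: finite}
\Delta(x)\ge0\quad\mbox{and}\quad\int_{0}^{x}\Delta(t)\dif t=bx+O(1)\qquad(x\ge0).
\end{equation}
If $\zeta$ has no zero in $(0,1)$, then $\MP=\PP$.
\end{theorem}

The implied constant in \eqref{eq: finite} is arbitrary. The condition on the zeros holds automatically if $\Delta(x)\le x/2$ for all $x$, so that one obtains a characterization of $\PP$ in terms of the counting function alone.

Unique factorization is essential in all three theorems. The positive integers $n\not\equiv2\pmod4$ form a multiplicative semigroup with Dirichlet series $(1-2^{-s}+4^{-s})\zeta_{\PP}(s)$. This semigroup satisfies \eqref{eq: Gauss}, \eqref{eq: Laurent}, and \eqref{eq: finite} with $\rho=3/4$, has no exceptional real zeros, and has $\gamma=1$. It fails to be a Beurling system only because $4^{3}=8^{2}$.

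The proofs have three steps. In Section \ref{sec: mean} we average the picture of $\MN$ around highly divisible points, and show that the mean distribution of the neighbors is the multiplicative convolution of $\mathrm{d}N$ itself with a \emph{positive} measure $\kappa$. This step applies to every system with bounded remainder. In Section \ref{sec: moments} we use Landau's theorem on singularities to compute moments of $\kappa$. In the extremal case $\kappa$ is the unit mass at $1$, which means that most highly divisible points see around them a copy of the beginning of $\MN$. In Section \ref{sec: conclusion} we turn this approximate additive structure into an exact one.

Several ingredients have been used elsewhere. Averages over multiplicative F\o lner sets appear in Tao's solution of the Erd\H{o}s discrepancy problem \cite{Tao}. The sieve argument behind the positivity of $\kappa$ is akin to the description of low temperature equilibrium states of Bost--Connes type systems \cite{Laca}. The passage to algebraic integers in Section \ref{sec: conclusion} follows Meyer's theory of harmonious sets \cite{Meyer}, and the last step there is Lagarias' theorem.

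We stress that Problem \ref{problem} is not solved here in full. Our method does not classify the systems that satisfy only $N(x)=\rho x+O(1)$, and we do not know whether the hypothesis on the real zeros can be removed from Theorem \ref{th: Gauss}.

\section{Construction of the mean configuration}\label{sec: mean}

In this section we assume only that
\begin{equation}\label{eq: local}
N(x+1)-N(x)\ll1.
\end{equation}
Distinct formal products then have distinct values. Otherwise, if $n$ and $n'$ had the same value, so would the $l+1$ products $n^{i}(n')^{l-i}$, contradicting \eqref{eq: local} for large $l$. We may thus regard $\MN$ as a set of real numbers. Divisibility and the M\"obius function $\mu$ always refer to $\MN$.

The cluster number $k$ is finite. Since the quantities in its definition are integers, there are $a>0$ and $x_{0}$ such that
\begin{equation}\label{eq: a}
\#\bigl(\MN\cap[x-a,x+a]\bigr)\le k\qquad(x\ge x_{0}).
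\end{equation}

Consider the finite sets
\[
F_{j}=\{p_{1}^{e_{1}}\cdots p_{j}^{e_{j}}:\ 1\le e_{i}\le j\}.
\]
Their least elements tend to infinity. If $g=p_{1}^{b_{1}}\cdots p_{l}^{b_{l}}$ is fixed and $j\ge l$, then
\begin{equation}\label{eq: Folner}
|gF_{j}\setminus F_{j}|=|F_{j}\setminus gF_{j}|\le\frac{b_{1}+\dots+b_{l}}{j}\,|F_{j}|=o(|F_{j}|).
\end{equation}
We call a sequence $(m_{j})_{j}$ in $\MN$ \emph{admissible} if there are $\eps_{j}\ge0$ such that $[m_{j},m_{j}+\eps_{j}]$ contains at least $k$ generalized integers and $\eps_{j}\max F_{j}\to0$. Admissible sequences exist by the definition of $k$. When $k=1$, every sequence in $\MN$ is admissible.

Given an admissible sequence, define measures $\lambda_{j}$ on $[0,\infty)$ by
\[
\int f\dif\lambda_{j}=\frac{1}{|F_{j}|}\sum_{d\in F_{j}}\sum_{n\in\MN}f\bigl(|n-dm_{j}|\bigr).
\]
By \eqref{eq: local}, the masses they give to intervals of unit length are uniformly bounded. Hence every subsequence has a further subsequence that converges vaguely to some measure $\lambda$, and the convergence extends to all continuous test functions $f(h)\ll(1+h)^{-2}$. We call any such $\lambda$ a \emph{mean configuration}. Limits in $j$ are taken along the subsequence that defines it.

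\begin{proposition}\label{prop: factorization}
Every mean configuration has the form $\lambda=k\delta_{0}+2\nu$, where $\nu$ is supported in $[a,\infty)$. Furthermore, there is a positive measure $\kappa\le\nu$ such that
\begin{equation}\label{eq: factorization}
\int f(h)\dif\nu(h)=\sum_{n\in\MN}\int f(nu)\dif\kappa(u)
\end{equation}
for all Borel functions $f\ge0$.
\end{proposition}

\begin{proof}
For each $d\in F_{j}$, the interval $[dm_{j},dm_{j}+d\eps_{j}]$ contains $k$ generalized integers, and its length tends to $0$ uniformly in $d$. By \eqref{eq: a}, for large $j$ there are no others within distance $a$ of $dm_{j}$. The restriction of $\lambda$ to $[0,a)$ is therefore $k\delta_{0}$, which is the first assertion.

Let $f\ge0$ be continuous with compact support in $(0,\infty)$, and fix $g\in\MN$. In the average
\[
\frac{1}{|F_{j}|}\sum_{d\in F_{j}}\ \sum_{n\in\MN,\ g\mid n}f\bigl(|n-dm_{j}|\bigr)
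\]
the inner sums are uniformly bounded. By \eqref{eq: Folner}, we may let $d$ run through $gF_{j}$ instead, at the cost of an error $o(1)$. Writing $d=gd'$ and $n=gn'$, we see that the average equals $\int f(gh)\dif\lambda_{j}(h)+o(1)$, and so it tends to $2\int f(gh)\dif\nu(h)$.

Let $P$ be the product of the generalized primes up to $y$. Since $\sum_{g\mid P,\ g\mid n}\mu(g)$ is $0$ or $1$ for every $n\in\MN$, we obtain
\[
\sum_{g\mid P}\mu(g)\int f(gh)\dif\nu(h)\ge0.
\]
If $\supp f\subset(0,H]$, the integral vanishes for $g>H/a$. On taking $y\ge H/a$, we may thus extend the sum to all $g\in\MN$. Consequently
\[
\int f\dif\kappa=\sum_{g\in\MN}\mu(g)\int f(gh)\dif\nu(h)
\]
defines a positive measure $\kappa$ supported in $[a,\infty)$. M\"obius inversion, in which all sums are finite, gives \eqref{eq: factorization} for such $f$, and hence in general. The term $n=1$ shows that $\kappa\le\nu$.
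\end{proof}

Let us write $Z(s)=\int h^{-s}\dif\nu(h)$. Since $\nu([0,h])\ll h$, the factorization \eqref{eq: factorization} yields
\begin{equation}\label{eq: Mellin}
\int u^{-s}\dif\kappa(u)=\frac{Z(s)}{\zeta(s)}\qquad(\Re s>1).
\end{equation}
Landau's theorem \cite[Chapter II, Theorem 5b]{Widder} states that the abscissa of convergence of the Mellin transform of a positive measure on $[a,\infty)$, if finite, is a singular point of the transform. We shall use it in the following form.

\begin{lemma}\label{lem: Landau}
Let $-\infty\le\sigma_{0}<1$. Suppose that $Z/\zeta$ is meromorphic for $\Re s>\sigma_{0}$ and has no pole on the real interval $(\sigma_{0},1]$. Then the integral in \eqref{eq: Mellin} converges, and \eqref{eq: Mellin} holds, for $\Re s>\sigma_{0}$.
\end{lemma}

Note that nothing is required of the non-real zeros of $\zeta$. Positivity forces $Z$ to vanish at all of them in the half-plane.

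\section{Analysis of the moments}\label{sec: moments}

\subsection{The analytic case}\label{subsec: analytic}

We first check that \eqref{eq: Gauss} is a special case of \eqref{eq: Laurent}. Put $\theta(x)=1+2\sum_{n}\e^{-\pi n^{2}/x^{2}}$. From the formula
\[
\e^{-hz}=\frac{z}{\pi}\int_{0}^{\infty}\exp\Bigl(-\frac{\pi h^{2}}{x^{2}}-\frac{z^{2}x^{2}}{4\pi}\Bigr)\dif x\qquad(h\ge0,\ z>0)
\]
we get
\[
1+2\sum_{n\in\MN}\e^{-nz}-\frac{2\rho}{z}=\frac{z}{\pi}\int_{0}^{\infty}\bigl(\theta(x)-\rho x\bigr)\e^{-z^{2}x^{2}/(4\pi)}\dif x.
\]
Under \eqref{eq: Gauss}, the right hand side is finite for all $z>0$, is holomorphic for $|z|^{2}<4\pi c$, and vanishes at $0$. So \eqref{eq: Laurent} holds with $G(0)=-1/2$.

From now on we assume \eqref{eq: Laurent}, and we let $r\in(0,\infty]$ be the radius of convergence of the Taylor series of $G$ at $0$. Taking $z=1/x$ shows that $N(x)\ll x$. Inserting the Taylor series into $\Gamma(s)\zeta(s)=\int_{0}^{\infty}y^{s-1}\sum_{n}\e^{-ny}\dif y$ shows, in the usual way, that $\zeta(s)-\rho/(s-1)$ is entire and that
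\begin{equation}\label{eq: Taylor G}
G(z)=\sum_{l=0}^{\infty}\zeta(-l)\frac{(-z)^{l}}{l!}.
\end{equation}
In particular $\zeta(0)=G(0)$, so that Theorem \ref{th: Gauss} follows from Theorem \ref{th: extremal}.

Let $\mathcal{B}$ be the space of functions $\vphi(y)=\int\psi(t)\e^{-\I yt}\dif t$ with $\psi\in C_{c}^{\infty}(-r,r)$.

\begin{lemma}\label{lem: band}
For every $\vphi\in\mathcal{B}$,
\begin{equation}\label{eq: band}
\lim_{x\to\infty}\sum_{n\in\MN}\vphi(n-x)=\rho\int_{\R}\vphi(y)\dif y.
\end{equation}
Moreover, \eqref{eq: local} holds, and $\int_{0}^{x}(N(t)-\rho t-\zeta(0))\dif t$ is bounded.
\end{lemma}

\begin{proof}
Multiply \eqref{eq: Laurent} at $z=\sigma+\I t$ by $\psi(t)\e^{\I xt}$, integrate over $t$, and let $\sigma\to0^{+}$. Since $N(x)\ll x$, dominated convergence gives
\begin{equation}\label{eq: R}
\sum_{n\in\MN}\vphi(n-x)=\rho\int_{0}^{\infty}\vphi(y-x)\dif y+R(x),\qquad R(x)=\int\psi(t)G(\I t)\e^{\I xt}\dif t.
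\end{equation}
Here $R$ is a Schwartz function with $\int_{\R}R=\zeta(0)\int_{\R}\vphi$. This proves \eqref{eq: band}.

Now choose $\vphi\in\mathcal{B}$ even and non-negative, with integral $1$. The left hand side of \eqref{eq: R} is bounded, and \eqref{eq: local} follows. Set $\Phi(y)=\int_{y}^{\infty}\vphi$ and $K=\chi_{(-\infty,0]}-\Phi$, where $\chi_{E}$ is the characteristic function of $E$. Integrating \eqref{eq: R} over $(-\infty,x]$, we find $\sum_{n}\Phi(n-x)=\rho x+\zeta(0)+O(x^{-2})$ for $x\ge1$, that is,
\[
N(x)-\rho x-\zeta(0)=\sum_{n\in\MN}K(n-x)+O(x^{-2}).
\]
The function $K$ decreases rapidly and is odd away from the origin, so it has a rapidly decreasing primitive. Another integration and \eqref{eq: local} give the last assertion.
\end{proof}

Thus Section \ref{sec: mean} applies. Let $\lambda=k\delta_{0}+2\nu$ be any mean configuration. The next lemma says that $\nu$ inherits \eqref{eq: Laurent} with no loss in the radius.

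\begin{lemma}\label{lem: Z}
We have $r<\infty$. The function $Z(s)-\rho/(s-1)$ is entire, $Z(0)=-k/2$, and $Z(-2l)=0$ for $l\ge1$. The series $\sum_{l}Z(-l)(-z)^{l}/l!$ converges for $|z|<r$.
\end{lemma}

\begin{proof}
Let $\check\nu$ be the reflection of $\nu$ in the origin, and consider the even tempered measure $\omega=k\delta_{0}+\nu+\check\nu-\rho\dif h$ on $\R$. If $\vphi\in\mathcal{B}$ is even, averaging \eqref{eq: band} over the points $x=dm_{j}$ gives $\int\vphi\dif\lambda=\rho\int_{\R}\vphi$, which means $\int\vphi\dif\omega=0$. The same is trivially true for odd $\vphi$. Hence the Fourier transform $\hat\omega$ vanishes on $(-r,r)$. As $\omega$ has an atom at the origin, it is not zero, and so $r<\infty$.

For $\Re z>0$ put
\[
W(z)=\frac{k}{2}+\int\e^{-hz}\dif\nu(h)-\frac{\rho}{z}.
\]
Being the Laplace transform of a tempered measure, $W$ has distributional boundary values on the imaginary axis. Also,
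\[
W(\sigma+\I t)+W(\sigma-\I t)=\int\e^{-\sigma|h|}\e^{-\I th}\dif\omega(h)
\]
tends to $\hat\omega(t)$ in the sense of distributions as $\sigma\to0^{+}$. So $W(z)$ and $-W(-z)$ have the same boundary values on the segment $\I(-r,r)$. By the edge-of-the-wedge theorem \cite{Rudin}, they continue each other across it. Therefore $W$ extends to an odd holomorphic function on $|z|<r$. As in \eqref{eq: Taylor G}, we conclude that $Z(s)-\rho/(s-1)$ is entire and that
\[
W(z)-\frac{k}{2}=\sum_{l=0}^{\infty}Z(-l)\frac{(-z)^{l}}{l!}\qquad(|z|<r).
\]
The stated values of $Z$ follow because $W$ is odd.
\end{proof}

\begin{proposition}\label{prop: analytic}
Under the hypotheses of Theorem \ref{th: extremal}, we have $\zeta(0)\le-k/2$ and $\gamma\le1$. If $\zeta(0)=-1/2$ or $\gamma=1$, then $k=1$, the function $\Delta$ is bounded, and $\kappa=\delta_{1}$ for every mean configuration.
\end{proposition}

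\begin{proof}
The quotient $Z/\zeta$ has no real pole. Indeed, the poles at $s=1$ cancel, and every real zero of $\zeta$ is simple and is a zero of $Z$ by Lemma \ref{lem: Z}. By Lemma \ref{lem: Landau}, the identity \eqref{eq: Mellin} holds for all $s$. In particular,
\begin{equation}\label{eq: moments}
\int\frac{\mathrm{d}\kappa(u)}{u}=1,\qquad\int\mathrm{d}\kappa(u)=-\frac{k}{2\zeta(0)},\qquad\zeta(-l)\int u^{l}\dif\kappa(u)=Z(-l).
\end{equation}

Suppose that $\kappa([B,\infty))>0$ for some $B>1$. The last relation gives $|\zeta(-l)|\ll B^{-l}|Z(-l)|$. By Lemma \ref{lem: Z}, the series \eqref{eq: Taylor G} then converges for $|z|<Br$. This is impossible, because its radius of convergence is the finite number $r$. Hence
\[
\supp\kappa\subset[a,1].
\]
The first two relations in \eqref{eq: moments} now give $0<-k/(2\zeta(0))\le1$. Thus $\zeta(0)\le-k/2$, with equality if and only if $\kappa=\delta_{1}$.

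If $\gamma>0$, then $\nu$ is supported in $[\gamma,\infty)$ by its construction, and so is $\kappa$. As $\kappa\neq0$, we get $\gamma\le1$. If $\gamma=1$, then $k=1$ and $\kappa=\delta_{1}$, whence $\zeta(0)=-1/2$.

Finally, if $\zeta(0)=-1/2$, then $k=1$ and equality holds above for every mean configuration. The boundedness of $\Delta$ is the last assertion of Lemma \ref{lem: band}.
\end{proof}

\subsection{The case of finite order}

Here we cannot locate the support of $\kappa$, but three of its moments will be enough.

\begin{proposition}\label{prop: finite}
Under the hypotheses of Theorem \ref{th: finite}, the bound \eqref{eq: local} holds, $k=1$, the function $\Delta$ is bounded, and $\kappa=\delta_{1}$ for every mean configuration.
\end{proposition}

\begin{proof}
By \eqref{eq: finite},
\[
\frac12\sum_{n\le x}(x-n)^{2}=\frac{\rho x^{3}}{6}-\frac{x^{2}}{4}+bx+O(1).
\]
Taking third differences with step $1$ gives $\sum_{n}S(n-x)\ll1$, where $S$ is the quadratic B-spline, which is continuous, non-negative, and positive on $(0,3)$. This proves \eqref{eq: local}. It follows that $\Delta'$ varies by $O(1)$ on intervals of length $2$, so that $2\Delta(x)=\int_{x-1}^{x+1}\Delta+O(1)\ll1$.

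Next, $b>0$. Indeed, by \eqref{eq: local} every unit interval contains an open interval of some fixed length $\ell>0$ free of generalized integers. On it $\Delta\ge0$ and $\Delta''=-\rho$, so the integral of $\Delta$ over it is at least $\rho\ell^{3}/12$.

Let $\lambda=k\delta_{0}+2\nu$ be a mean configuration. For $x\ge h\ge0$,
\[
\sum_{n\in\MN}\bigl(h-|n-x|\bigr)_{+}=\rho h^{2}+\Delta(x+h)+\Delta(x-h)-2\Delta(x).
\]
Averaging over the points $x=dm_{j}$, we obtain
\[
\int(h-v)_{+}\dif\nu(v)=\frac{\rho h^{2}}{2}-\frac{kh}{2}+D(h),
\]
where $D(h)$ is the limit of the averages of $\frac12(\Delta(x+h)+\Delta(x-h))-\Delta(x)$. The function $D$ is bounded. By dominated convergence and both parts of \eqref{eq: finite},
\begin{equation}\label{eq: D}
\int_{0}^{H}D(h)\dif h\le bH+O(1).
\end{equation}

Two integrations by parts give
\begin{align}
Z(s)&=\frac{\rho s(s+1)a^{1-s}}{2(s-1)}-\frac{k(s+1)a^{-s}}{2}+s(s+1)\int_{a}^{\infty}D(h)h^{-s-2}\dif h,\nonumber\\
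\zeta(s)&=\frac{\rho s(s+1)}{2(s-1)}-\frac{s+1}{2}+s(s+1)\int_{1}^{\infty}\Delta(x)x^{-s-2}\dif x.\label{eq: zeta Delta}
\end{align}
Both functions thus continue to $\Re s>-1$, with only a simple pole of residue $\rho$ at $s=1$, and $Z(0)=-k/2$, $\zeta(0)=-1/2$. Since $\Delta(x)=(x-\rho x^{2})/2$ on $[0,1]$, formula \eqref{eq: zeta Delta} becomes\footnote{Similarly, $\zeta(s)=s(s+1)\int_{0}^{\infty}(\Delta(x)-x/2)x^{-s-2}\dif x$ for $0<s<1$. This justifies the remark made after Theorem \ref{th: finite}.}
\[
\zeta(s)=s(s+1)\int_{0}^{\infty}\Delta(x)x^{-s-2}\dif x<0\qquad(-1<s<0).
\]
So $\zeta$ has no zero in $(-1,1)$, and Lemma \ref{lem: Landau} shows that \eqref{eq: Mellin} holds for $\Re s>-1$.

Let $s\to-1^{+}$ along the real axis. Partial integration with \eqref{eq: finite} and \eqref{eq: D} gives $\zeta(s)\to-b$ and $\liminf Z(s)\ge-b$. Using Fatou's lemma for the last of the following relations, we conclude that
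\[
\int\frac{\mathrm{d}\kappa(u)}{u}=1,\qquad\int\mathrm{d}\kappa(u)=k,\qquad\int u\dif\kappa(u)\le1.
\]
Hence $0\le\int(u-1)^{2}u^{-1}\dif\kappa(u)\le2-2k$. This forces $k=1$ and $\kappa=\delta_{1}$.
\end{proof}

\section{Conclusion of the proofs}\label{sec: conclusion}

In view of Propositions \ref{prop: analytic} and \ref{prop: finite}, all three theorems are consequences of the following statement, whose proof occupies this section.

\begin{proposition}\label{prop: rigid}
Suppose that \eqref{eq: local} holds, that the function $\Delta$ in \eqref{eq: Delta} is bounded for some $\rho>0$, that $k=1$, and that $\kappa=\delta_{1}$ for every mean configuration. Then $\MP=\PP$.
\end{proposition}

The gaps $n_{i+1}-n_{i}$ are bounded away from zero, because $k=1$ and the generalized integers are distinct. They are also bounded from above, because $\Delta$ is bounded and $\Delta''=-\rho$ inside each gap. We write
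\[
\MZ=(-\MN)\cup\{0\}\cup\MN,
\]
and we denote by $\|y\|$ the distance from $y$ to the nearest rational integer.

\subsection{Recurrence of the origin}

Let $H>1$ with $H\notin\MN$, and let $\eps>0$ be smaller than $\dist(H,\MZ)$ and than half the infimum of the gaps of $\MZ$. We call $x\in\MN$ \emph{$(H,\eps)$-regular} if $x>H$ and there is a bijection from $(\MN-x)\cap[-H,H]$ onto $\MZ\cap[-H,H]$ that moves each point by less than $\eps$.

\begin{lemma}\label{lem: regular}
As $j\to\infty$, the proportion of those $d\in F_{j}$ for which $dm$ is $(H,\eps)$-regular tends to $1$, uniformly in $m\in\MN$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence $(m_{j})_{j}$ for which the proportion stays away from $1$ along a subsequence. It is admissible, since $k=1$. Passing to a further subsequence, we obtain a mean configuration, which equals $\delta_{0}+2\dif N$ by hypothesis and \eqref{eq: factorization}.

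This measure vanishes on the compact set $\{h\in[0,H]:\dist(h,\MZ)\ge\eps\}$, so the $\lambda_{j}$-measure of that set tends to $0$. Hence, for all but $o(|F_{j}|)$ values of $d$, each point of $(\MN-dm_{j})\cap[-H,H]$ is at distance less than $\eps$ from a point of $\MZ\cap[-H,H]$. By the choice of $\eps$, this defines an injection. On the other hand, the average number of points of $(\MN-dm_{j})\cap[-H,H]$ is $\lambda_{j}([0,H])$, which tends to $1+2N(H)=\#(\MZ\cap[-H,H])$. The exceptional $d$ contribute $o(1)$ to this average by \eqref{eq: local}. The injection must therefore be a bijection for all but $o(|F_{j}|)$ values of $d$, a contradiction.
\end{proof}

We now make use of the fact that $N$ takes integer values.

\begin{lemma}\label{lem: phase}
We have
\[
\lim_{j\to\infty}\ \sup_{m\in\MN}\ \frac{1}{|F_{j}|}\sum_{d\in F_{j}}\|\rho dm\|=0.
\]
\end{lemma}

\begin{proof}
For $x\in\MN$ with $x>H$,
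\[
\int_{x-H}^{x+H}N(t)\dif t=2HN(x)-H+\sum_{0<|n-x|\le H}\sgn(n-x)\bigl(H-|n-x|\bigr).
\]
By \eqref{eq: Delta}, the same integral equals $2H\rho x-H+O(1)$. If $x$ is $(H,\eps)$-regular, the sum on the right is $O(\eps H)$, since $\MZ$ is symmetric and there are $O(H)$ terms. For such $x$ we get
\[
\|\rho x\|\le|N(x)-\rho x|\ll H^{-1}+\eps,
\]
with a constant depending only on $\MN$. It remains to apply Lemma \ref{lem: regular} with $H$ large and $\eps$ small.
\end{proof}

\subsection{The additive structure}

Let $\MY$ be the set of all sums of six elements of $\MZ$.

\begin{lemma}\label{lem: Meyer}
The point $0$ is isolated in $\MY$. Consequently, $\MZ+\MZ+\MZ$ has only finitely many points in any bounded interval.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: phase}, we can fix $j$ so that the function
\[
q(y)=\frac{1}{|F_{j}|}\sum_{d\in F_{j}}\|\rho dy\|
\]
is at most $1/60$ on $\MN$. As $q$ is even and subadditive, $q\le1/10$ on $\MY$. But $q$ is continuous and has mean value $1/4$ on $(0,\infty)$, so there is an open interval $I\subset(0,\infty)$ that does not meet $\MY$. If $y\in\MY$, then $y\MN\subset\MY$. Since the gaps of $\MN$ are bounded, $y\MN$ meets $I$ for all sufficiently small $y>0$. Such $y$ therefore do not belong to the symmetric set $\MY$. The second assertion follows because differences of elements of $\MZ+\MZ+\MZ$ lie in $\MY$.
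\end{proof}

\begin{lemma}\label{lem: integers}
We have $\MN\subset\N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem: Meyer}, the gaps $n_{i+1}-n_{i}$ take only finitely many values. The additive group generated by $\MN$ is thus finitely generated. It is also a ring, so $\MN$ consists of algebraic integers and generates a number field $L\subset\R$. We must show that $L=\Q$. If not, there is an embedding $\tau:L\to\C$ and an $m\in\MN$ with $\tau(m)\neq m$.

For $x\ge0$, let $\langle x\rangle$ be the largest element of $\MZ$ not exceeding $x$. The numbers $\langle x+y\rangle-\langle x\rangle-\langle y\rangle$ are bounded and belong to $\MZ+\MZ+\MZ$, so they take finitely many values. The locally bounded function $f(x)=\tau(\langle x\rangle)$ therefore satisfies $f(x+y)=f(x)+f(y)+O(1)$. Then $\lim_{l}2^{-l}f(2^{l}x)$ exists, is additive, and differs from $f(x)$ by $O(1)$. Being locally bounded, it is linear. Hence $\tau(n)=\alpha n+O(1)$ on $\MN$, for some $\alpha\in\C$. Letting $n\to\infty$ in $\tau(mn)=\tau(m)\tau(n)$ gives $\alpha m=\alpha\tau(m)$, so $\alpha=0$. Thus $\tau$ is bounded on $\MN$, and by considering powers we obtain
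\[
|\tau(n)|\le1\qquad(n\in\MN).
\]

By Lemma \ref{lem: regular}, there are $(H,\eps)$-regular points $x$ with $\eps$ as small as we please. For such $x$ there are $n^{\pm}\in\MN$ with $|n^{\pm}-x\mp1|<\eps$. The numbers $n^{\pm}-x\mp1$ belong to $\MY$, so they vanish once $\eps$ is small enough. We have thus found $x\in\MN$ with $x\pm1\in\MN$. But then
\[
2\ge|\tau(x)+1|^{2}+|\tau(x)-1|^{2}=2|\tau(x)|^{2}+2,
\]
which is impossible, as $\tau(x)\neq0$.
\end{proof}

\subsection{Identification of the primes}

We finish with the theorem of Lagarias \cite{Lagarias}: if a system of generalized integers is contained in $\N$ and its gaps lie between two positive constants, then its generalized primes consist of all but finitely many rational primes, together with finitely many composite numbers. By Lemma \ref{lem: integers} it applies to our system. There are thus a finite set $E$ of rational primes and a finite set $C$ of composite numbers such that $\MP=(\PP\setminus E)\cup C$ and
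\[
\zeta(s)\prod_{m\in C}(1-m^{-s})=\zeta_{\PP}(s)\prod_{p\in E}(1-p^{-s}).
\]

Since $\Delta$ is bounded, formula \eqref{eq: zeta Delta} shows that $\zeta$ is holomorphic on the line $\Re s=0$ and that $\zeta(0)=-1/2$. Suppose that $m\in C$. The left hand side vanishes at $s=2\pi\I/\log m$, and $\zeta_{\PP}$ has no zeros on the imaginary axis. So $\log p/\log m$ is an integer for some $p\in E$, which is absurd because $m$ is composite. Hence $C$ is empty. Evaluating at $s=0$ now shows that $E$ is empty as well. Therefore $\MP=\PP$. This proves Proposition \ref{prop: rigid}, and with it Theorems \ref{th: Gauss}, \ref{th: extremal}, and \ref{th: finite}.

\end{document}
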